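\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\Van}{Van}

\title{Degrees of differential resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}
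\subjclass[2020]{Primary: 34M03; Secondary: 12H05, 14H05, 68W30}
\keywords{Algebraic function, differential resolvent, D-finite function, Wronskian, apparent singularity, order-degree curve}

\begin{document}

\begin{abstract}
We study the linear differential equations satisfied by the roots of a bivariate polynomial. The equation of least order is called the {\em differential resolvent}. We prove the bounds on its degree conjectured by Bostan, Chyzak, Lecerf, Salvy, and Schost in 2007, we show that generic polynomials attain them, and we prove the bounds that they conjectured for recurrences. Furthermore, we prove the conjecture of Kauers and Pogudin on the exact maximal degree of the equation obtained by substituting an algebraic function into a D-finite function. In both settings, we give an order-degree curve that holds for every input and is optimal at both of its ends.
\end{abstract}

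\maketitle

\section{Introduction}

Let $P(x,y)$ be a polynomial over a field of characteristic zero, separable with respect to $y$. It has been known since Abel that its roots $g_1(x),\ldots,g_n(x)$ satisfy a linear differential equation
\begin{equation}\label{eq: ode}
c_\rho(x)\,u^{(\rho)}+\cdots+c_1(x)\,u'+c_0(x)\,u=0
\end{equation}
with polynomial coefficients. The equation of least order is the {\em differential resolvent} of $P$, and an algorithm to compute it goes back to Cockle \cite{Coc}. Its order is at most $n$. This paper determines how large its {\em degree} $\max_i\deg c_i$ can be.

After earlier estimates in \cite{CSTU,Nah}, Bostan, Chyzak, Lecerf, Salvy, and Schost proved a cubic bound \cite[Thm.~1]{BCLSS}. On the basis of experiments, they conjectured in \cite[\S4.2]{BCLSS} that the degree is at most
\begin{equation}\label{eq: conj resolvent}
D\left(D^2-\tfrac52D+\tfrac52\right)\quad\text{and}\quad D\left(2D^2-3D+3\right)
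\end{equation}
for polynomials of total degree $D$ and of bidegree $(D,D)$, respectively. Recently, Gaillard \cite{Gai1,Gai2} used realizations of rational matrices to obtain degree bounds for several operations on differential equations. For a resolvent of order $\nu$ and $m=\deg_xP$, his bound is $\nu(2n-1)m$. In bidegree $(D,D)$ it gives $D(2D^2-D)$, which has the conjectured leading term.

One motivation comes from the expansion of algebraic power series. An equation \eqref{eq: ode} translates into a linear recurrence for the Taylor coefficients, and the size of this recurrence governs the cost of computing each new term \cite{ChCh,BCLSS}. Here it pays to increase the order of \eqref{eq: ode}, because most roots of the leading coefficient of the resolvent are {\em apparent singularities}, at which all solutions are holomorphic. Removing them lowers the degree. The resulting trade-off is described by an {\em order-degree curve} \cite{CK}. Chen, Jaroschek, Kauers, and Singer \cite{CJKS} obtained accurate curves from the number of removable singularities and the cost of removing them. These data, however, are usually known only after the minimal equation has been computed.

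Kauers and Pogudin \cite{KP} set out to predict them for the compositions $f\circ g_j$, where $f$ runs through the solutions of an operator $L$ of order $r$ and degree $d$. They conjectured \cite[Conj.~10]{KP} that, for $r,d,m,n\ge2$, the largest degree of a minimal equation of order $rn$ for these compositions is exactly
\begin{equation}\label{eq: conj composition}
r^2\bigl(2n(n-1)+1\bigr)m+rn\bigl(m(d+1)+1\bigr)+dm-r^2n^2-rdm\,.
\end{equation}
To our knowledge, neither \eqref{eq: conj resolvent} nor \eqref{eq: conj composition} has been proved before. We prove both, and in doing so we address the following question: {\em Which order-degree curve can be guaranteed from the degrees of the input alone?}

Our results are organized as follows. In Section~\ref{sec: definition}, we fix the notation and reduce the problem to the maximal minors of a matrix of derivatives. Minors of this kind are also used in \cite{BCLSS,KP,Gai1}. We estimate them by local exponents, as in the classical relation of Fuchs (see \cite{BRS} for its use in degree bounds), and we pass from minors to equations through Forney's minimal bases \cite{For}.

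In Section~\ref{sec: resolvents}, we treat algebraic functions. Theorem~\ref{thm: resolvent} gives an order-degree curve for every $P$ and the exact degree of the generic resolvent. The main difficulty is to exclude a common factor of the minors. We do this by degenerating the roots of $P$ to rational functions of degree one.

In Section~\ref{sec: small order}, we bound the resolvents whose order is smaller than expected. This completes the proof of \eqref{eq: conj resolvent} in Theorem~\ref{thm: BCLSS}. The bounds on recurrences conjectured in \cite{BCLSS} are Corollary~\ref{cor: recurrences}.

Finally, in Section~\ref{sec: compositions}, we prove \eqref{eq: conj composition} as part of Theorem~\ref{thm: composition}. Here the minors are polynomials in the coefficients of $L$, and their leading forms are quotients of Vandermonde determinants. We also show that, generically, one additional order removes all removable singularities. A local statement in this direction was proved for large $d$ in \cite[Thm.~18]{KP}.

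\section{Definitions and first properties}\label{sec: definition}

Our base field is $\C$. The degree bounds hold over every field of characteristic zero, because the coefficients of the input generate a field that embeds in $\C$, and finding an equation of given order and degree is a linear problem over that field. The word {\em generic} means outside a proper algebraic subset. In particular, there are generic inputs with rational coefficients.

\begin{notation}
We write $\partial=d/dx$ and $\theta=x\partial$. The degree of an operator $\sum_ic_i\partial^i$ or $\sum_ic_i\theta^i$ with $c_i\in\C[x]$ is $\max_i\deg c_i$. The {\em minimal operator} of a set of functions is the annihilating operator of least order with coprime coefficients. Near a point $x_0$ we put $t=x-x_0$, and $\C\{t\}$ is the ring of convergent power series. The degree of a Laurent series in $1/x$ is the largest exponent of $x$ in it.

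For integers $n\ge1$ and $q,e\ge0$ with $q+e\ge1$, we define
\[
\cP(n,q,e)\coloneqq\Bigl\{\,\sum_{j=0}^np_j(x)\,y^j\Bigm|\deg p_j\le q+e(n-j)\Bigr\}\,,\qquad b\coloneqq(n-1)(2q+en)\,.
\]
Thus $\cP(n,m,0)$ corresponds to bidegree $(m,n)$, and $\cP(D,0,1)$ to total degree $D$. We denote by $\Delta=p_n^{2n-2}\prod_{i<j}(g_i-g_j)^2$ the discriminant of $P$ with respect to $y$. A point $x_0\in\C$ is {\em ordinary} if it is not a root of $\Delta p_n$. The space $\cP(n,q,e)$ is preserved by the translations of $x$ and by the involution
\[
\iota(P)\coloneqq x^{q+en}P(1/x,\,y/x^e)\,,
\]
and the roots of $\iota(P)$ are the functions $x^eg_j(1/x)$.
\end{notation}

\begin{lemma}\label{lem: generic}
Let $P\in\cP(n,q,e)$ be generic. Then $\Delta p_n$ is squarefree, $\deg\Delta=b$, and $\deg p_n=q$. Up to relabeling the roots, the following holds.
\begin{enumerate}
\item At a root of $\Delta$, we have $g_1=\gamma(t^{1/2})$ and $g_2=\gamma(-t^{1/2})$, where $\gamma$ is holomorphic and $\gamma'(0)\ne0$. The other roots are simple and holomorphic.
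\item At a root of $p_n$, the root $g_1$ has a simple pole. The other roots are simple and holomorphic.
\item The functions $x^{-e}g_j$ are holomorphic at infinity, with pairwise distinct values.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\Delta$ and $p_n$ as polynomials in $x$ and in the coefficients of $P$. Use as coordinates $x$ and the Taylor coefficients of the $p_j$ at $x$. Then $p_n$ is a coordinate and, for $n\ge2$, the polynomial $\Delta$ is the discriminant of a general polynomial of degree $n$, which is irreducible \cite[Ch.~12]{GKZ}. Hence $\Delta p_n$ is squarefree for generic $P$. At a simple root of $\Delta$ exactly two roots collide and $(g_1-g_2)^2$ has a simple zero, which gives (1). For (2), apply the implicit function theorem to $1/y$. The degrees and (3) follow because $0$ is ordinary for $\iota(P)$.
\end{proof}

Consider a matrix $A$ with rows $A_0,A_1,\ldots$ and $N$ columns, whose entries are holomorphic on a disc. An operator $\sum_ic_i\partial^i$ is {\em associated} with $A$ if $\sum_ic_iA_i=0$. For a set $I$ of $N$ row indices, let $A_I$ be the corresponding square submatrix, and put $I_0\coloneqq\{0,\ldots,N-1\}$. The basic example is the {\em Wronski matrix} $(\partial^iu_j)$ of functions $u_1,\ldots,u_N$. We denote its minors by $W_I=W_I(u_1,\ldots,u_N)$.

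\begin{definition}\label{def: type}
Let $Q\in\C[x]$ have degree $\ell$, and let $a$ be an integer. We say that $A$ has {\em type $(Q,a)$} if $\det A_{I_0}\not\equiv0$ and there is a function $\omega\not\equiv0$ such that
\[
w_{\rho,I}\coloneqq\omega\,Q^\rho\det A_I
\]
is a polynomial of degree at most $\delta(\rho)\coloneqq a+(\rho-N+1)\ell$ for all $\rho\ge N-1$ and $I\subseteq\{0,\ldots,\rho\}$. We say that $A$ is {\em sharp at order $\rho$} if moreover the polynomials $w_{\rho,I}$ have no common root and $\deg w_{\rho,I_0}=\delta(\rho)$.
\end{definition}

Observe that the last degree condition does not depend on $\rho$. The relation between minors and degrees in the next result is due to Forney \cite{For}.

\begin{proposition}\label{prop: kernel}
Let $A$ have type $(Q,a)$, and let $\rho\ge N$.
\begin{enumerate}
\item There is a nonzero associated operator of order at most $\rho$ and degree at most
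\begin{equation}\label{eq: curve}
\ell+\left\lfloor\frac{a}{\rho-N+1}\right\rfloor\,.
\end{equation}
\item If $A$ is sharp at order $\rho$, then $Q$ divides the leading coefficient of every associated operator of order $\rho$.
\item If $A$ is sharp at order $N$, then the minimal associated operator has order $N$, and both this operator and its leading coefficient have degree $a+\ell$.
\item If $A$ is sharp at orders $N$ and $N+1$, then some associated operator of order $N+1$ has leading coefficient $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $s=\rho-N+1$. The left kernel of the rows $A_0,\ldots,A_\rho$ has dimension $s$, and its Pl\"ucker coordinates are $\pm w_{\rho,I}$. They define a morphism from $\PP^1$ to the Grassmannian, of degree $\max_I\deg w_{\rho,I}-\deg\gcd_I(w_{\rho,I})$. Let
\[
\cK_\rho\cong\cO(-\delta_1)\oplus\cdots\oplus\cO(-\delta_s)\subseteq\cO^{\rho+1}
\]
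be the pullback of the tautological bundle. Then $\sum_i\delta_i\le\delta(\rho)$, with equality if $A$ is sharp at order $\rho$. The sections of $\cK_\rho(k)$ are the associated operators of order at most $\rho$ and degree at most $k$. The smallest $\delta_i$ is at most $\delta(\rho)/s$, which proves (1). For $\rho=N$ the kernel is spanned by the vector with entries $\pm w_{N,I}$, which proves (3).

For (2), suppose that $\sum_{i\le\rho}c_iA_i=0$. If $\rho\notin I$, then $w_{\rho,I}=Q\,w_{\rho-1,I}$. If $\rho\in I$, then $c_\rho w_{\rho,I}$ is a $\C[x]$-linear combination of polynomials $w_{\rho,J}$ with $\rho\notin J$. Hence $Q$ divides $c_\rho w_{\rho,I}$ for all $I$, and so it divides $c_\rho$.

For (4), the last coordinate embeds $\cK_{N+1}/\cK_N$ in $\cO$. The image has degree $-\ell$, and by (2) it is contained in the ideal sheaf of the zeros of $Q$, which has the same degree. The two sheaves coincide, and we conclude by taking sections over the affine line.
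\end{proof}

To determine the type of a matrix we use the following local estimates.

\begin{lemma}\label{lem: local}
Let $I\subseteq\{0,\ldots,\rho\}$ with $|I|=N$.
\begin{enumerate}
\item If $u_k\in t^{\eta_k}\C\{t\}$ for $k\le h$ and $u_k\in\C\{t\}$ for $k>h$, then $W_I\in t^{\eta}\C\{t\}$ with $\eta=\eta_1+\cdots+\eta_h-h\rho+\binom h2$.
\item If all $u_k$ lie in $x^e\C\{1/x\}$, then $\deg W_I\le eN-N(N-1)$. Equality holds for $I=I_0$ if the Wronskian of the functions $x^eu_k(1/x)$ does not vanish at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each term of the determinant, the first $h$ columns use distinct rows, whose indices add up to at most $h\rho-\binom h2$. This gives (1). In (2) we may assume that the $u_k$ are linearly independent and, after a constant change of basis, that their degrees $e_k\le e$ are distinct. Then $\deg W_I\le\sum_ke_k-\sum_{i\in I}i\le eN-2\binom N2$. Under the last hypothesis the $e_k$ are $e,\ldots,e-N+1$, and the top coefficient of $W_{I_0}$ is a nonzero multiple of their Vandermonde determinant.
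\end{proof}

\section{Differential resolvents of generic polynomials}\label{sec: resolvents}

Throughout this section, $A$ is the Wronski matrix of the roots $g_1,\ldots,g_n$, so that $N=n$. We set
\begin{equation}\label{eq: data resolvent}
Q\coloneqq\Delta p_n\,,\qquad\ell\coloneqq b+q\,,\qquad a\coloneqq b\left(n-\tfrac32\right)+n(q+e)-n(n-1)\,.
\end{equation}
The aim of the section is the following theorem.

\begin{theorem}\label{thm: resolvent}
Let $P\in\cP(n,q,e)$ be separable and of positive degree in $y$.
\begin{enumerate}
\item For every $\rho\ge n$, the roots of $P$ are annihilated by a nonzero operator of order at most $\rho$ and degree at most $\ell+\lfloor a/(\rho-n+1)\rfloor$. The same holds for operators in $\theta$.
\item Let $n\ge2$ and let $P$ be generic. Then the resolvent has order $n$ and degree $a+\ell$, some annihilating operator of order $n+1$ has leading coefficient $Q$, and the least degree of a nonzero annihilating operator is $\ell$.
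\end{enumerate}
\end{theorem}

\begin{example}
For conics we have $(n,q,e)=(2,0,1)$, hence $\ell=2$ and $a=1$. The resolvent of $x+1\pm\sqrt{x^2+1}$ is
\[
M=(x-1)(x^2+1)\,\partial^2-(x+1)\,\partial+1\,.
\]
It has degree $a+\ell=3$, and its apparent singularity at $x=1$ is removed at order three, since $\partial M=(x-1)\bigl((x^2+1)\partial^3+3x\partial^2\bigr)$.\hfill$\diamondsuit$
\end{example}

We prepare the proof with a degeneration. For $\tau\in\C$ and $\xi=(\xi_0,\ldots,\xi_n)$, consider
\[
P_{\tau,\xi}\coloneqq\sum_{j=0}^n\tau^{j^2}(1-\xi_jx)\,y^j\,,\qquad\varphi_j\coloneqq\frac{1-\xi_{j-1}x}{1-\xi_jx}\quad(1\le j\le n)\,.
\]
The polynomial $P_{\tau,\xi}$ lies in $\cP(n,q,e)$ if $\xi_n=0$ or $q\ge1$. Substituting $y=\tau^{1-2j}z$ and dividing by $\tau^{j-j^2}$ gives $\sum_k\tau^{(k-j)(k-j+1)}(1-\xi_kx)z^k$, which at $\tau=0$ becomes
\begin{equation}\label{eq: limit polynomial}
z^{j-1}\bigl((1-\xi_{j-1}x)+(1-\xi_jx)z\bigr)\,.
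\end{equation}
By the implicit function theorem, wherever $(1-\xi_{j-1}x)(1-\xi_jx)\ne0$ there is a root $g_j$ such that
\begin{equation}\label{eq: limit roots}
-\tau^{2j-1}g_j=\varphi_j+O(\tau)\,,
\end{equation}
and the left-hand side is holomorphic in $(\tau,\xi,x)$ for small $\tau$.

\begin{lemma}\label{lem: rational}
Assume that at most one of the equalities $\xi_i=\xi_j$, $0\le i<j\le n$, holds. Then a nontrivial linear combination of $h$ of the functions $\varphi_j$ vanishes to order at most $h$ at each point of $\C$.
\end{lemma}
\begin{proof}
The combination has a numerator of degree at most $h$, so it suffices to show that the $\varphi_j$ are linearly independent. Write $\varphi_j=1+(\xi_j-\xi_{j-1})\psi_{\xi_j}$, where $\psi_c=x/(1-cx)$. The constant $1$ and the functions $\psi_c$, $c\in\C$, are independent. This settles the case of distinct $\xi_1,\ldots,\xi_n$, in which only $\varphi_1$ can be constant. If $\xi_i=\xi_j$ with $1\le i<j$, then $\xi_{i-1}\ne\xi_{j-1}$, so $\varphi_i$ and $\varphi_j$ span $\langle1,\psi_{\xi_i}\rangle$. Each remaining $\varphi_k$ involves its own function $\psi_{\xi_k}$ with a nonzero coefficient.
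\end{proof}

\begin{proposition}\label{prop: type resolvent}
For generic $P$, the matrices $A$ and $(\theta^ig_j)$ have type $(Q,a)$.
\end{proposition}
\begin{proof}
By \eqref{eq: limit roots} and Lemma~\ref{lem: rational}, the Wronskian of the roots is nonzero for some $P$, hence for generic $P$. Define
\[
w_{\rho,I}\coloneqq\Delta^{\rho-1/2}\,p_n^{\rho+1}\,W_I\,.
\]
Both $W_I$ and $\Delta^{1/2}$ are alternating in the roots. Therefore $w_{\rho,I}$ is a rational function of $x$ and of the coefficients of $P$, and it is regular at ordinary points.

At a root of $\Delta$, we use the basis $g_1-g_2,\,g_1+g_2,\,g_3,\ldots,g_n$. Lemma~\ref{lem: local}(1) with $h=1$ and $\eta_1=\frac12$ shows that $W_I$ has order at least $\frac12-\rho$. At a root of $p_n$, the same lemma with $\eta_1=-1$ gives order at least $-1-\rho$. Hence $w_{\rho,I}$ is a polynomial in $x$, and Lemma~\ref{lem: local}(2) yields
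\[
\deg w_{\rho,I}\le b\left(\rho-\tfrac12\right)+q(\rho+1)+en-n(n-1)=\delta(\rho)\,.
\]

The minors of $(\theta^ig_j)$ satisfy the same estimates at the roots of $Q$, and $0$ is an ordinary point. The operator $\theta$ neither lowers the order at $0$ nor raises the degree. Choosing bases with distinct orders and with distinct degrees, we see that these minors vanish to order at least $\binom n2$ at $0$ and have degree at most $en-\binom n2$. After division by $x^{\binom n2}$ we obtain the same bound.
\end{proof}

At an ordinary point, all $w_{n,I}$ vanish if and only if a nontrivial linear combination of the roots vanishes there to order at least $n+1$. We call such a point {\em exceptional}.

\begin{lemma}\label{lem: exceptional}
For $n\ge2$, a generic $P\in\cP(n,q,e)$ has no exceptional point.
\end{lemma}
\begin{proof}
Let $U$ be the open set of polynomials for which $0$ is ordinary, and let $Z\subseteq U$ be the closed subset where $0$ is exceptional. By translation invariance, it suffices to show that $Z$ has codimension at least two. By \eqref{eq: limit roots} and Lemma~\ref{lem: rational}, we have $P_{\tau,\xi}\in U\setminus Z$ for distinct $\xi_j$ and small $\tau\ne0$. In particular $Z\ne U$.

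Suppose that $Z$ has a component $\{H=0\}\cap U$, where $H$ is an irreducible polynomial in the coefficients of $P$. The connected group of scalings $x\mapsto cx$ preserves each component of $Z$. Hence $H$ is homogeneous, say of weight $\mu\ge0$, when the coefficient of $x^iy^j$ has weight $i$.

Assume first that $\mu=0$, so that $H$ depends only on $P(0,y)$. Then there are distinct numbers $\alpha_1,\ldots,\alpha_n$ such that $Z$ contains every $P$ with $P(0,y)=\prod_j(y-\alpha_j)$. Take
\[
P=(y-\alpha_1-x)\prod_{j=2}^n(y-\alpha_j)-\tau x\,.
\]
Its roots are $g_1=\alpha_1+x+O(\tau)$ and
\[
g_j=\alpha_j+\tau\,\frac{\pi_j\,x}{\alpha_j-\alpha_1-x}+O(\tau^2)\qquad(j\ge2)\,,
\]
with constants $\pi_j\ne0$. The coefficient of $\tau^{n-1}$ in $W_{\{1,\ldots,n\}}(0)$ is therefore a nonzero multiple of $\det\bigl((\alpha_j-\alpha_1)^{-i}\bigr)_{2\le i,j\le n}\ne0$. So $P\notin Z$ for small $\tau\ne0$, a contradiction.

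Now assume that $\mu>0$, and fix $\xi_n=0$. The polynomial $H(P_{\tau,\xi})$ is not identically zero by the first paragraph. Write it as $\tau^c\widetilde H(\tau,\xi)$ with $\widetilde H(0,\xi)\not\equiv0$. Then $\widetilde H(0,\xi)$ is a form of degree $\mu>0$ in $\xi_0,\ldots,\xi_{n-1}$. The hypothesis of Lemma~\ref{lem: rational} fails only in codimension two, so it holds at some zero $\xi^*$ of this form. No component of $\{\widetilde H=0\}$ lies in $\{\tau=0\}$. Hence $(0,\xi^*)$ is a limit of zeros $(\tau,\xi)$ of $\widetilde H$ with $\tau\ne0$, and for those close to the limit we have $P_{\tau,\xi}\in Z$. By \eqref{eq: limit roots}, the matrix $(\varphi_j^{(i)}(0))_{0\le i\le n}$ at $\xi^*$ has rank less than $n$. This contradicts Lemma~\ref{lem: rational}.
\end{proof}

\begin{proposition}\label{prop: sharp resolvent}
For $n\ge2$ and generic $P$, the matrix $A$ is sharp at every order $\rho\ge n$.
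\end{proposition}
\begin{proof}
By translation invariance, the Wronskian of the roots of a generic polynomial does not vanish at $0$. Applying this to $\iota(P)$, Lemma~\ref{lem: local}(2) gives $\deg w_{\rho,I_0}=\delta(\rho)$. By Lemma~\ref{lem: exceptional}, the $w_{\rho,I}$ have no common ordinary root.

Let $x_0$ be a root of $Q$. In the basis $u_1,\ldots,u_n$ used in Proposition~\ref{prop: type resolvent}, the function $u_1$ is a unit times $t^{1/2}$ or $t^{-1}$, and the others are holomorphic. Expansion along the first column shows that $w_{\rho,I}(x_0)\ne0$ if and only if $\rho\in I$ and $W_{I\setminus\{\rho\}}(u_2,\ldots,u_n)(x_0)\ne0$. So it is enough to treat $\rho=n$, where we need the following condition:
\begin{equation}\label{eq: jets}
\text{no nontrivial combination of $u_2,\ldots,u_n$ vanishes to order at least $n$ at $x_0$.}
\end{equation}
Over the field generated by indeterminate coefficients of $P$, the polynomials $\Delta$ and, if $q\ge1$, $p_n$ are irreducible in $x$. Each of them either divides all $w_{n,I}$ or is coprime to one of them. Thus it suffices to verify \eqref{eq: jets} at one root of each, for the generic members of a nonempty Euclidean open set of polynomials. We use neighborhoods of $P_{\tau,\xi}$ with distinct $\xi_j$ and small $\tau\ne0$.

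For $p_n$, take $\xi_n\ne0$. Near $x=1/\xi_n$, the rescaled roots $g_1,\ldots,g_{n-1}$ are close to $\varphi_1,\ldots,\varphi_{n-1}$, and \eqref{eq: jets} follows from Lemma~\ref{lem: rational}.

For $\Delta$, take $\xi_n=0$ and work near $x=1/\xi_1$. For $j=2$, the polynomial \eqref{eq: limit polynomial} has the double root $z=0$ at this point. Weierstrass preparation gives a monic quadratic factor with roots $\tau^3g_1$ and $\tau^3g_2$. At $\tau=0$ its roots have sum $-\varphi_2$, and its discriminant is $\varphi_2^2$. By Rouch\'e's theorem, $g_1$ and $g_2$ collide at a point near $1/\xi_1$, for $P_{\tau,\xi}$ and for all nearby polynomials. There, the rescaled functions $g_1+g_2,\,g_3,\ldots,g_n$ are close to $\varphi_2,\ldots,\varphi_n$, and Lemma~\ref{lem: rational} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: resolvent}]
For generic $P$, part (1) follows from Propositions~\ref{prop: type resolvent} and~\ref{prop: kernel}(1), since the latter only concerns relations among rows. An arbitrary $P$ is a limit of generic polynomials. On a small disc where the roots of $P$ are finite and simple, each of them is a uniform limit of roots of these polynomials. Normalize the corresponding operators to have coefficient vectors of norm one. A subsequence converges to a nonzero operator that annihilates the roots of $P$ and satisfies the same bounds.

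Part (2) follows from Propositions~\ref{prop: sharp resolvent} and~\ref{prop: kernel}. Indeed, every nonzero annihilating operator has degree at least $\deg Q=\ell$, and (1) attains this value for $\rho\ge n+a$.
\end{proof}

\section{Resolvents of small order and recurrences}\label{sec: small order}

If the roots of $P$ are linearly dependent, the resolvent is only a right factor of the operator of Theorem~\ref{thm: resolvent}(1), and a right factor may have larger degree than the product. We handle this case with smaller minors.

\begin{proposition}\label{prop: small order}
Let $P\in\cP(n,q,e)$ be separable with $\deg_yP=n$. If its resolvent has order $\nu\ge1$, then it has degree at most $\nu(b-\nu+1)+2q+e$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the $n\times n$ matrix whose $j$th row is
\[
\frac{1}{P_y(x,g_j)}\bigl(1,\ g_j,\ \ldots,\ g_j^{n-2},\ P_y(x,g_j)\bigr)\,.
\]
It is invertible, because $1,y,\ldots,y^{n-2},P_y$ is a basis of the polynomials of degree less than $n$ in $y$. Let $B$ consist of the rows $0,\ldots,\nu$ of $A\Phi$. Its entries are symmetric in the roots, hence rational in $x$. We claim that, for every $\nu\times\nu$ minor $\beta$ of $B$, the function $\Delta^\nu p_n^{\nu+1}\beta$ is a polynomial whose degree satisfies the stated bound. The proposition then follows from Cramer's rule, since $B$ has rank $\nu$ and its left kernel is spanned by the coefficient vector of the resolvent.

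The claim makes sense for any $\nu\le n$ and is preserved under limits, so we prove it for generic $P$. The $i$th row of $B$ is $\sum_jg_j^{(i)}\Phi_j$. At a root of $\Delta$, we write
\[
g_1^{(i)}\Phi_1+g_2^{(i)}\Phi_2=\tfrac12(g_1+g_2)^{(i)}(\Phi_1+\Phi_2)+\tfrac12(g_1-g_2)^{(i)}(\Phi_1-\Phi_2)\,.
\]
The rows $\Phi_1$ and $\Phi_2$ are conjugate series in $t^{1/2}$ of order at least $-\frac12$, so their sum is holomorphic. Hence $B$ is a holomorphic matrix plus a matrix of rank at most one with poles of order at most $\nu$. It follows that $\beta$ has a pole of order at most $\nu$.

At a root of $p_n$, the function $P_y(x,g_j)=p_n\prod_{k\ne j}(g_j-g_k)$ has order $2-n$ for $j=1$ and is a unit for $j\ge2$. So $\Phi$ is holomorphic, and $\beta$ has a pole of order at most $\nu+1$ for the same reason.

At infinity, $P_y(x,g_j)$ has degree $q+e(n-1)$. Thus all columns of $\Phi$ but the last one have degree at most $-q-e$. The Cauchy--Binet formula and Lemma~\ref{lem: local}(2) give
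\[
\deg\beta\le e\nu-\nu(\nu-1)-(\nu-1)(q+e)\,.
\]
Adding $\nu b+(\nu+1)q$ proves the claim.
\end{proof}

We can now establish the two bounds in \eqref{eq: conj resolvent}. The second one is the case $m=n=D$ of part (1) below.

\begin{theorem}\label{thm: BCLSS}
Let $P$ be separable with $\deg_yP=n\ge1$.
\begin{enumerate}
\item If $\deg_xP=m\ge1$, the resolvent has degree at most $2m(n^2-n+1)-n(n-1)$.
\item If $P$ has total degree $D$, the resolvent has degree at most $D\left(D^2-\frac52D+\frac52\right)$.
\end{enumerate}
Equality holds for generic polynomials of bidegree $(m,n)$ with $n\ge2$ and of total degree $D\ge2$, respectively.
\end{theorem}
\begin{proof}
By \eqref{eq: data resolvent}, the two bounds are the values of $a+\ell$ for $\cP(n,m,0)$ and $\cP(D,0,1)$. So the last assertion is Theorem~\ref{thm: resolvent}(2). Let $\nu\le n$ be the order of the resolvent. The case $\nu=0$ is trivial.

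In (1) we have $b=2m(n-1)$. The bound $\nu(b-\nu+1)+2m$ of Proposition~\ref{prop: small order} is nondecreasing for $\nu\le n$, and its value at $\nu=n$ is the stated one.

In (2), if $\nu=D$, the operator given by Theorem~\ref{thm: resolvent}(1) for $\rho=D$ is a polynomial multiple of the resolvent, and we are done. If $\nu\le D-1$, we apply Proposition~\ref{prop: small order} with $q=D-n$ and $e=1$. Then $b=D(D-1)-q(q+1)$, and $\nu q(q+1)\ge2q$. Hence the degree is at most
\[
\nu(D^2-D-\nu+1)+1\le(D-1)(D^2-2D+2)+1=D\left(D^2-\tfrac52D+\tfrac52\right)-\binom{D-1}{2}\,.\qedhere
\]
\end{proof}

An operator of degree $k$ in $x$ and order $\rho$ in $\theta$ gives a recurrence of order at most $k$, with coefficients of degree at most $\rho$, for the coefficients of its power series solutions. The following bounds were suggested by the experiments in \cite[\S4.2]{BCLSS}.

\begin{corollary}\label{cor: recurrences}
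Let $P$ be separable of bidegree $(m,n)$ with $m,n\ge1$, and of total degree $D$. Its roots are annihilated by
\begin{enumerate}
\item a nonzero operator whose degrees in $x$ and in $\theta$ are at most $2mn-m+n-2$ if $n\ge2$, and at most $m+1$ if $n=1$;
\item a nonzero operator of degree at most $D^2-2$ in $x$ and at most $D^2-1$ in $\theta$, if $D\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
We apply Theorem~\ref{thm: resolvent}(1). In (1) we have $\ell=m(2n-1)$ and $a=m(2n^2-4n+3)-n(n-1)$. For $n=1$, take $\rho=m+1$. For $n\ge2$, take $\rho=\ell+n-2$. Since
\[
(n-1)(\ell-1)-a=m(n-2)+(n-1)^2>0\,,
\]
the degree is at most $\ell+\lfloor a/(\ell-1)\rfloor\le\ell+n-2$. In (2) we use $\cP(D,0,1)$ and $\rho=D^2-1$. Here $\rho-D+1=\ell=D(D-1)$ and $a=D\left(D^2-\frac72D+\frac72\right)<(D-1)\ell$, so the degree is at most $\ell+D-2$.
\end{proof}

\section{Compositions with D-finite functions}\label{sec: compositions}

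In this section, $L=\sum_{k=0}^rv_k(z)\partial_z^k$ is an operator of order $r\ge1$ and degree at most $d$. As in \cite{KP}, the polynomial $P$ has bidegree $(m,n)$ with $m,n\ge1$, is separable, and has no nonconstant factor in $\C[y]$. We consider all compositions $f\circ g_j$ with $Lf=0$. Let $R\coloneqq\prod_\zeta P(x,\zeta)$, where $\zeta$ runs through the roots of $v_r$, and set
\begin{equation}\label{eq: data composition}
\begin{gathered}
N\coloneqq rn\,,\qquad Q\coloneqq\Delta^rp_n^{2r}R\,,\qquad\ell\coloneqq m(2N+d)\,,\\
a\coloneqq mr^2(2n^2-2n+1)+md(N-r)-mN-N(N-1)\,.
\end{gathered}
\end{equation}
Expanding shows that $a+\ell$ is the number \eqref{eq: conj composition}. Therefore the following theorem contains \cite[Conj.~10]{KP}.

\begin{theorem}\label{thm: composition}
With the notation \eqref{eq: data composition}, the following holds.
\begin{enumerate}
\item For every $\rho\ge N$, the compositions are annihilated by a nonzero operator of order at most $\rho$ and degree at most $\ell+\lfloor a/(\rho-N+1)\rfloor$. In particular, if the minimal operator has order $N$, its degree is at most $a+\ell$.
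\item Let $r,d,m,n\ge2$ and let $(L,P)$ be generic. Then the minimal operator has order $N$ and degree $a+\ell$, and some annihilating operator of order $N+1$ has leading coefficient $Q$.
\item Let $r,d,m,n\ge2$ and let $(L,P)$ lie outside a suitable countable union of proper algebraic subsets. Then $Q$ divides the leading coefficient of every nonzero annihilating operator, and the least degree of such an operator is $\ell$.
\end{enumerate}
\end{theorem}

\begin{example}
For $r=n=3$ and $d=m=4$, we get $a=456$ and $\ell=88$. The degree $a+\ell=544$ and the number $456$ of removable singularities agree with the computation in \cite[Ex.~12]{KP}, where the proved bound on the degree is $1568$. Theorem~\ref{thm: composition} guarantees the curve $88+\lfloor456/(\rho-8)\rfloor$ for every input of this size.\hfill$\diamondsuit$
\end{example}

We replace the Wronski matrix by a matrix with algebraic entries. Let $C(z)$ be the companion matrix of $L$, so that the column $F=(f,f',\ldots,f^{(r-1)})^{\mathsf T}$ satisfies $F'=CF$. For a root $g$ of $P$, define row vectors of length $r$ by
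\begin{equation}\label{eq: recursion}
E_0(g)\coloneqq(1,0,\ldots,0)\,,\qquad E_{i+1}(g)\coloneqq E_i(g)'+g'\,E_i(g)\,C(g)\,.
\end{equation}
Then $\partial^i(f\circ g)=E_i(g)F(g)$. From now on, $A$ is the matrix with rows $(E_i(g_1)\mid\cdots\mid E_i(g_n))$. If $Y_j$ is a fundamental matrix of $F'=CF$ near the value of $g_j$, the Wronski matrix of the $N$ compositions is $A\cdot\operatorname{diag}(Y_1(g_1),\ldots,Y_n(g_n))$. So the annihilating operators are those associated with $A$, and
\begin{equation}\label{eq: W and A}
W_I=\det A_I\cdot\prod_{j=1}^n\det Y_j(g_j)\,.
\end{equation}

We fix a generic $v_r$ and a generic $P$. As in Lemma~\ref{lem: generic}, the product $\Delta p_nR$ is squarefree and $\deg R=md$, so $\deg Q=\ell$. A point is now called ordinary if it is not a root of $Q$. Let $\bv$ be the vector of coefficients of $v_0,\ldots,v_{r-1}$, and give weight $r-k$ to the coefficients of $v_k$. The entries of $A$ are polynomials in $\bv$. We say that $L$ has {\em constant coefficients} if all ratios $v_k/v_r$ are constant. Finally, let $\lambda_{j1},\ldots,\lambda_{jr}$ be the roots of $\sum_kv_k(g_j)\lambda^k$.

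\begin{lemma}\label{lem: leading form}
All terms of $\det A_I$ have weight at most $\sum_{i\in I}i-n\binom r2$ in $\bv$, and the component of this weight is
\begin{equation}\label{eq: leading form}
G_I=\frac{\det\bigl((g_j'\lambda_{jk})^i\bigr)_{i\in I,\,(j,k)}}{\prod_j\Van(\lambda_{j1},\ldots,\lambda_{jr})}\,,
\end{equation}
where $\Van$ denotes the Vandermonde determinant. In particular,
\begin{equation}\label{eq: factorization}
G_{I_0}=\pm\prod_j(g_j')^{\binom r2}\prod_{i<j}S_{ij}\,,\qquad S_{ij}\coloneqq\prod_{k,l=1}^r\bigl(g_j'\lambda_{jl}-g_i'\lambda_{ik}\bigr)\,.
\end{equation}
\end{lemma}
\begin{proof}
Index rows and columns of $C$ from $0$ to $r-1$. Its entry $(k,l)$ is homogeneous of weight $k+1-l$, and differentiation preserves weights. By induction, the entry $k$ of $E_i(g)$ has weight at most $i-k$, and its component of this weight is obtained by omitting the derivative $E_i(g)'$ in \eqref{eq: recursion}. These components form the vector $(g')^iE_0\,C(g)^i$. The columns $(1,\lambda_{jk},\ldots,\lambda_{jk}^{r-1})^{\mathsf T}$ are eigenvectors of $C(g_j)$. Multiplying the $j$th block by the matrix of these columns gives \eqref{eq: leading form}, and the Vandermonde formula gives \eqref{eq: factorization}.
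\end{proof}

\begin{proposition}\label{prop: type composition}
For $\rho\ge N-1$ and $I\subseteq\{0,\ldots,\rho\}$, the function
\[
w_{\rho,I}\coloneqq\Delta^{r(\rho-r+1/2)}\,p_n^{r(2\rho-r+1)}\,R^{\rho-r+1}\det A_I
\]
lies in $\C[\bv,x]$ and has degree at most $\delta(\rho)$ in $x$. For generic $\bv$, the matrix $A$ has type $(Q,a)$.
\end{proposition}
\begin{proof}
The derivatives $g_j'$ are nonzero and pairwise distinct. Hence \eqref{eq: factorization} is nonzero for generic constant coefficients, and $\det A_{I_0}\not\equiv0$ for generic $\bv$.

A transposition of two roots multiplies both $\det A_I$ and $\Delta^{r/2}$ by $(-1)^r$. So $w_{\rho,I}\in\C(x)[\bv]$, and it is regular at ordinary points. It suffices to prove the remaining assertion for a dense set of $\bv$. Thus we may assume that $\alpha_\zeta\coloneqq r-1-v_{r-1}(\zeta)/v_r'(\zeta)\notin\Z$ for each root $\zeta$ of $v_r$. We examine the roots of $Q$ in turn.

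At a root of $\Delta$, take $Y_1=Y_2$, corresponding to solutions $f_1,\ldots,f_r$. The sums $f_k(g_1)+f_k(g_2)$ are holomorphic, and the differences $f_k(g_1)-f_k(g_2)$ lie in $t^{1/2}\C\{t\}$. After a change of basis, the $k$th difference lies in $t^{k-1/2}\C\{t\}$. By Lemma~\ref{lem: local}(1), the order of $W_I$ is at least
\[
\tfrac12r^2-r\rho+\tbinom r2=-r\left(\rho-r+\tfrac12\right)\,.
\]
The same holds for $\det A_I$, since the factors $\det Y_j(g_j)$ in \eqref{eq: W and A} are units.

At a root of $p_n$, the matrix $C(g_1)$ is holomorphic because $\deg v_k\le\deg v_r$, and $g_1'$ has a double pole. By \eqref{eq: recursion}, the vector $E_i(g_1)$ has a pole of order at most $2i$. The other blocks are holomorphic. Hence $\det A_I$ has a pole of order at most $2\bigl(r\rho-\binom r2\bigr)=r(2\rho-r+1)$.

At a root $x_0$ of $R$, exactly one root, say $g_1$, takes a value $\zeta$ with $v_r(\zeta)=0$, and $g_1'(x_0)\ne0$. Since $\zeta$ is a simple root of $v_r$ and $\alpha_\zeta\notin\Z$, the method of Frobenius \cite[Ch.~XVI]{Ince} gives $r-1$ independent holomorphic solutions at $\zeta$ and one solution equal to a unit times $(z-\zeta)^{\alpha_\zeta}$. So $W_I\in t^{\alpha_\zeta-\rho}\C\{t\}$. By Liouville's formula, $\det Y_1(g_1)$ is a unit times $t^{\alpha_\zeta-r+1}$. Hence $\det A_I$ has a pole of order at most $\rho-r+1$.

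It follows that $w_{\rho,I}$ is a polynomial. At infinity, the $g_j$ are holomorphic and their values are not roots of $v_r$. Lemma~\ref{lem: local}(2) and \eqref{eq: W and A} give $\deg\det A_I\le-N(N-1)$, so
\[
\deg w_{\rho,I}\le mr(n-1)(2\rho-2r+1)+mr(2\rho-r+1)+md(\rho-r+1)-N(N-1)=\delta(\rho)\,.\qedhere
\]
\end{proof}

In the next two lemmas we assume that $r,d,m,n\ge2$, and we exclude common factors of the $w_{\rho,I}$. We first record three properties of a generic $P$. If $g_j(x_0)$ is a finite simple root of $P(x_0,y)$, we call $\beta_j=g_j'(x_0)$ its {\em slope}. Put $J\coloneqq I_0\setminus\{0,2,\ldots,2r-2\}$, which has $N-r$ elements, and
\[
\Gamma(\beta_2,\ldots,\beta_n)\coloneqq\det\bigl((k\beta_j)^i\bigr)_{i\in J,\ 2\le j\le n,\ 1\le k\le r}\,.
\]
This polynomial is nonzero. Indeed, for $\beta_j=(r+1)^j$ it is a generalized Vandermonde determinant with distinct positive nodes, which does not vanish by Descartes' rule of signs. The three properties are:
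\begin{enumerate}
\item[(P1)] At each root of $Q$, the slopes are nonzero and pairwise distinct.
\item[(P2)] If $\beta_1=0$ at an ordinary point $x_0$, for some labeling of the roots, then $g_1''(x_0)\ne0$ and $\Gamma(\beta_2,\ldots,\beta_n)\ne0$.
\item[(P3)] At all but finitely many points, the slopes are nonzero and the ratios $\beta_i/\beta_j$, $i\ne j$, are pairwise distinct.
\end{enumerate}
To see this, note that $P(x_0,y)$, $P_x(x_0,y)$, and $P_{xx}(x_0,y)$ can be prescribed independently, as $m\ge2$. Once the first is fixed, the slopes and the second derivatives of the finite simple roots are free parameters. This gives (P3). It also shows that the pairs $(P,x_0)$ violating (P1) or (P2) have codimension at least two, so they do not dominate $\cP(n,m,0)$.

\begin{lemma}\label{lem: fixed roots}
For $\rho\ge N$ and $x_0\in\C$, some $w_{\rho,I}(\bv,x_0)$ is a nonzero polynomial in $\bv$.
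\end{lemma}
\begin{proof}
Let $x_0$ be a root of $Q$. We choose $L$ so that $h$ of the functions $g_j'\lambda_{jk}$ have poles of the same order $\sigma$ with distinct leading coefficients, while the other $N-h$ have distinct finite values. At a root of $\Delta$ or of $p_n$, property (P1) shows that generic constant coefficients achieve this, with $(h,\sigma)=(2r,\frac12)$ and $(h,\sigma)=(r,2)$, respectively. At a root of $R$, start from such an operator and add $\varepsilon\gamma_k$ to $v_k$ for $k<r$, with generic constants $\gamma_k$ and small $\varepsilon\ne0$. Then one of the $\lambda_{1k}$ has a simple pole, and the others tend to the roots of $\sum_{k<r}\gamma_k\lambda^k$. This gives $(h,\sigma)=(1,1)$.

Take $I=\{0,\ldots,N-h-1\}\cup\{\rho-h+1,\ldots,\rho\}$. In the Laplace expansion of the numerator of \eqref{eq: leading form} along the $h$ unbounded columns, the term using the last $h$ rows is the only one of lowest order. It is a product of two Vandermonde determinants and a monomial, and it has a pole of order exactly $\sigma\bigl(h\rho-\binom h2\bigr)$. The denominator of \eqref{eq: leading form} is a unit in the first two cases, and has a pole of order $r-1$ in the third. So the pole order of $G_I$ is
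\[
r\left(\rho-r+\tfrac12\right)\,,\qquad r(2\rho-r+1)\,,\qquad\rho-r+1\,,
\]
respectively. These are the exponents in Proposition~\ref{prop: type composition}, hence the top weight component of $w_{\rho,I}(\bv,x_0)$ is nonzero.

Next, let $x_0$ be ordinary with all slopes nonzero. Up to sign, $S_{ij}(x_0)$ is the resultant of two monic polynomials of degree $r$. Their coefficients are nonzero multiples of $v_k(g_i(x_0))$ and $v_k(g_j(x_0))$, $k<r$, which are $2r$ independent linear forms in $\bv$. Hence $S_{ij}(x_0)$ is a nonzero irreducible polynomial in $\bv$, see \cite[Ch.~12]{GKZ}, and $G_{I_0}(x_0)\ne0$ by \eqref{eq: factorization}.

Finally, let $x_0$ be ordinary with $\beta_1=0$. Choose $L$ with the solutions $e^{kTz}$, $1\le k\le r$, where $T$ is a parameter, and substitute $x=x_0+s/T$. As $T\to\infty$, we have
\[
e^{kT(g_j-g_j(x_0))}\longrightarrow e^{k\beta_js}\quad(j\ge2)\,,\qquad T^2\bigl(g_1-g_1(x_0)\bigr)\longrightarrow\tfrac12g_1''(x_0)\,s^2\,,
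\]
locally uniformly in $s$. The span of $e^z,\ldots,e^{rz}$ has a basis of the form $z^k+O(z^r)$, $0\le k<r$. Evaluating it at $z=T(g_1-g_1(x_0))$ and rescaling, we obtain a basis of the compositions with $g_1$ that converges to $1,s^2,\ldots,s^{2r-2}$. The Wronskian at $s=0$ of these monomials and the functions $e^{k\beta_js}$ is a nonzero multiple of $\Gamma(\beta_2,\ldots,\beta_n)$. By (P2), we conclude that $W_{I_0}(x_0)\ne0$ for large $T$.
\end{proof}

\begin{lemma}\label{lem: moving roots}
For $\rho\ge N$, the polynomials $w_{\rho,I}\in\C[\bv,x]$ have no common factor involving $x$.
\end{lemma}
\begin{proof}
Suppose that $H$ is an irreducible common factor involving $x$. By Lemma~\ref{lem: fixed roots}, it also involves $\bv$. Put $w=w_{\rho,I_0}$ and $I_1=\{0,\ldots,N-2,N\}$. From $W_{I_0}'=W_{I_1}$, equation \eqref{eq: W and A}, and Liouville's formula, we get
\[
\partial_xw+\chi\,w=w_{\rho,I_1}\qquad\text{for some }\chi\in\C(x)[\bv]\,.
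\]
Since $H$ is coprime to the denominator of $\chi$, it divides $\partial_xw$. It divides $w$ but not $\partial_xH$, and therefore $H^2$ divides $w$.

Let $H^+$ be the top weight component of $H$, which has positive weight. Choose an ordinary point $x_0$ as in (P3) with $H^+(\bv,x_0)\ne0$. Taking top weight components and using \eqref{eq: factorization}, we find that $H^+(\bv,x_0)^2$ divides $\prod_{i<j}S_{ij}(x_0)$ in $\C[\bv]$. We saw in the previous proof that the factors $S_{ij}(x_0)$ are irreducible. They are also pairwise nonproportional. Indeed, for constant coefficients with characteristic roots $\lambda_1,\ldots,\lambda_r$, the polynomial $S_{ij}(x_0)$ becomes $\prod_{k,l}(\beta_j\lambda_l-\beta_i\lambda_k)$, and by (P3) its factor $\beta_j\lambda_2-\beta_i\lambda_1$ occurs for no other pair $i<j$. So the product is squarefree, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: composition}]
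For generic $(L,P)$, part (1) follows from Propositions~\ref{prop: type composition} and~\ref{prop: kernel}(1). For an arbitrary pair, no root $g_j$ is constant. So there is a small disc on which the roots are finite and simple and avoid the zeros of $v_r$. On this disc, the entries of $A$ depend continuously on $(L,P)$, and we pass to the limit as in the proof of Theorem~\ref{thm: resolvent}.

Now let $r,d,m,n\ge2$ and fix $\rho\ge N$. By Lemma~\ref{lem: moving roots} and Gauss's lemma, the $w_{\rho,I}$ have no common root for generic $\bv$. This is a constructible condition on $(L,P)$, so it holds for generic pairs. By translation invariance, the Wronskian of the compositions does not vanish at $0$ for a generic pair. Applying this to $(L,\iota(P))$, Lemma~\ref{lem: local}(2) gives $\deg w_{\rho,I_0}=\delta(\rho)$. Hence $A$ is sharp at order $\rho$ for generic $(L,P)$.

Part (2) is Proposition~\ref{prop: kernel} for $\rho=N$ and $\rho=N+1$. For part (3), we impose sharpness at all orders, and combine Proposition~\ref{prop: kernel}(2) with part (1) for $\rho\ge N+a$.
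\end{proof}

\begin{remark}
Theorems~\ref{thm: resolvent} and~\ref{thm: composition} show that the curve \eqref{eq: curve} is optimal for $\rho=N$ and for $\rho\ge N+a$. For intermediate orders, the proof of Proposition~\ref{prop: kernel} shows that $\ell+a/(\rho-N+1)$ is generically the exact average of the degrees $\delta_1,\ldots,\delta_s$ in a minimal basis of the annihilating operators. We do not determine the individual $\delta_i$. In particular, we do not claim that the smallest one always equals \eqref{eq: curve}, and \cite[Ex.~12]{KP} reports a slight gap at a few orders.
\end{remark}

\end{document}
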